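\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathcal N}
\newcommand\Ob{\overline\Omega}
\newcommand\Ot{\tilde\Omega}
\newcommand\St{\tilde\Sigma}

\title{Nodal sets and multiplicity of groundstates with\\
half-integer circulations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Helffer, M.~and T.~Hoffmann-Ostenhof
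and Owen on groundstates of a Schr\"odinger operator with zero magnetic field
and circulation $1/2$ round each of the $k$ holes of a planar domain. Once the
boundary components are shrunk to points the nodal set is a forest. The
multiplicity bound and the absence of common zeros then both reduce to the
connectedness of a circle. By a separate argument we also improve the
multiplicity bound to $\lceil k/2\rceil+1$.
\end{abstract}

\section{Introduction and statement of results}

Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary and
$k\ge1$ holes. Denote its outer boundary by $\Sigma_0$ and the boundaries of
the holes by $\Sigma_1,\dots,\Sigma_k$. Given a real potential $V$ and a real
vector potential $A$, both smooth on $\Ob$, let $H_{A,V}=(i\nabla+A)^2+V$ be
the Neumann operator, whose quadratic form is
\[
  Q(u)=\int_\Omega |(i\nabla+A)u|^2+V|u|^2,\qquad u\in H^1(\Omega).
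\]
Our standing assumption is that
\begin{equation}\label{eq:half}
  \operatorname{curl}A=0,\qquad
  \Phi_i:=\frac1{2\pi}\oint_{\Sigma_i}A\cdot dx\in\frac12+\Z
  \quad(i=1,\dots,k).
\end{equation}
We write $\lambda_1$ for the first eigenvalue and $m$ for its multiplicity. The
corresponding eigenfunctions are the groundstates.

\begin{definition}
The \textbf{nodal set} $\N(u)$ of a groundstate $u$ is the closure in $\Ob$ of
its set of zeros in $\Omega$. A set $\N$ \textbf{slits} $\Ob$ if it is a union
of piecewise smooth immersed lines with the following properties:
\begin{enumerate}\setlength\itemsep{0pt}
\item both ends of each line lie on $\partial\Omega$ and are transversal to it;
\item all crossings in $\Omega$ are transversal;
\item $\Omega\setminus\N$ is connected;
\item for $i=1,\dots,k$, the number of lines leaving $\Sigma_i$ is odd.
\end{enumerate}
\end{definition}

The following is the main theorem of Helffer, M.~Hoffmann-Ostenhof,
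T.~Hoffmann-Ostenhof and Owen \cite[Theorem 1.4]{HHOO}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:half}.
\begin{enumerate}
\item The groundstate eigenspace has an orthonormal basis $u_1,\dots,u_m$ such
that $\N(\sum a_iu_i)$ slits $\Ob$ whenever the $a_i$ are not all zero and all
the products $a_i\overline{a_j}$ are real. In particular, if $m=1$ then the
nodal set of the groundstate slits $\Ob$.
\item We have $m\le2$ for $k=1,2$, $m\le k$ for odd $k\ge3$, and $m\le k-1$ for
even $k\ge4$.
\item If $k\le2$ and $m=2$, then linearly independent groundstates have
disjoint nodal sets, and $\N(a_1u_1+a_2u_2)$ is empty when
$a_1\overline{a_2}\notin\R$.
\end{enumerate}
\end{theorem}

The idea of our proof is as follows. Let $n$ be the number of boundary
components with half-integer circulation. Shrinking every boundary component to
a point turns the nodal set of a real groundstate into a forest, whose leaves
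are among these $n$ points. So there are at most $n-1$ zeros on $\Sigma_1$, and
$m\le n$. If $m=n$, each point $x\in\Sigma_1$ determines a groundstate which
vanishes at $n-1$ equally spaced points of $\Sigma_1$, one of them $x$. Colour
$x$ by the leaf to which the nodal set leads from $x$. All $n-1$ colours occur
and each colour class is closed, so $n=2$. This is (ii), and a second colouring
gives (iii).

The proof is complete at the end of Section~\ref{sec:mult}. In
Section~\ref{sec:add} we use the same forest to sharpen part (ii).

\begin{theorem}\label{thm:better}
Under assumption \eqref{eq:half}, $m\le\lceil k/2\rceil+1$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The nodal line for one hole was first studied by Berger and Rubinstein
\cite{BR}. Theorem~\ref{thm:main} is surveyed in \cite{HHOO2} and \cite{BHH}.
We know of no earlier proof which departs from the route of \cite{HHOO}.

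\item From \cite{HHOO} we keep the twofold covering, the real groundstates, a
Courant type argument, the counting of nodal lines, and the idea of carrying a
zero round the boundary. These belong to the method of Cheng \cite{Che}, Besson
\cite{Bes} and Nadirashvili \cite{Nad}; rotating an eigenfunction is due to
Besson. Shrinking boundary components is a standard device, see for example
\cite{KKP}. Prescribing zeros at several distinct points of one face is
familiar from van der Holst's work on planar graphs \cite{Hol}.

\item The proof in \cite{HHOO} constructs boundary zeros of maximal order from
Taylor expansions, needs the nodal lines to move smoothly with the zero, and
compares homotopy classes of the moving lines. Even $k$ requires a further
homeomorphism which turns the domain inside out, and part (iii) a second
homotopy argument. All these steps are replaced here by Lemma~\ref{lem:closed},
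which uses only the fact that a limit of compact connected sets is connected.
We also do not need the description of slitting sets on the covering
\cite[Theorem 4.2]{HHOO}.

\item Theorem~\ref{thm:better} agrees with Theorem~\ref{thm:main}~(ii) for
$k\le4$ and is stronger for all $k\ge5$, which confirms the expectation in
\cite{HHOO} that their bound is not sharp for many holes. We have not found it
in the literature. Its proof adapts the strategy of S\'evennec \cite{Sev}, who
applied a Borsuk--Ulam type theorem to the second eigenvalue of a closed
surface.
\end{enumerate}
\end{remarks}

\section{Basic facts and the twofold covering}

We quote one classical result, the local structure of nodal sets. It goes back
to \cite{Bers,Che}; a treatment which includes the boundary is in
\cite[\S2.1.2]{BH}.

\begin{proposition}\label{prop:local}
Let $f\not\equiv0$ be a real Neumann eigenfunction of $-\Delta+V$, with $V$
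smooth, on a smooth compact connected Riemannian surface with boundary. Then
$f$ is smooth up to the boundary and its zeros have finite order. Its zero set
is a finite graph, made of smoothly immersed circles and of smoothly immersed
lines with both ends on the boundary.

At an interior zero of order $l$, exactly $l$ branches cross, with distinct
tangents. At a boundary zero of order $l$, exactly $l$ branches end,
transversally to the boundary, and the restriction of $f$ to the boundary
vanishes to order exactly $l$.
\end{proposition}

By \eqref{eq:half}, the function $g(x)=\exp\bigl(2i\int_{x_0}^xA\cdot dx\bigr)$
is single valued on $\Ob$. Put
\[
  \Ot=\{(x,\zeta)\in\Ob\times\C:\zeta^2=g(x)\},\qquad
  \Pi(x,\zeta)=x,\qquad G(x,\zeta)=(x,-\zeta).
\]
Then $\Pi$ is a twofold covering of $\Ob$, and we lift the metric, $A$ and $V$
to $\Ot$. Along a lifted path, $\zeta$ is multiplied by $\exp(i\int A\cdot dx)$.

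Call $\Sigma_i$ \emph{odd} if its circulation lies in $1/2+\Z$, and \emph{even}
otherwise. Thus $\Sigma_1,\dots,\Sigma_k$ are odd, and by Stokes' theorem
$\Sigma_0$ is odd exactly when $k$ is. The number of odd components is
\[
  n=2\lceil k/2\rceil .
\]
The preimage $\St_i=\Pi^{-1}(\Sigma_i)$ is one circle if $\Sigma_i$ is odd, and
two circles if it is even. In particular $\Ot$ is connected.

The formula $u\circ\Pi=\zeta f$ matches functions $u$ on $\Ob$ with functions
$f$ on $\Ot$ which are \emph{antisymmetric}, that is, $f\circ G=-f$. Since
$\nabla\zeta=iA\zeta$, we have $(i\nabla+A)(\zeta f)=i\zeta\nabla f$, and so
\[
  \|f\|^2=2\|u\|^2,\qquad
  \tilde Q(f):=\int_{\Ot}|\nabla f|^2+V|f|^2=2Q(u).
\]
Groundstates therefore correspond to the minimisers of $\tilde Q(f)/\|f\|^2$
among antisymmetric functions. These are the antisymmetric Neumann
eigenfunctions of $-\Delta+V$ with eigenvalue $\lambda_1$. This operator is
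real, so the real valued ones, together with $0$, form a real vector space $U$
of dimension $m$. An orthogonal basis $f_1,\dots,f_m$ of $U$ with
$\|f_j\|^2=2$ corresponds to an orthonormal basis $u_1,\dots,u_m$ of
groundstates, which we fix.

For $f\in U\setminus\{0\}$ we write $\N(f)=\Pi(f^{-1}(0))$. By
Proposition~\ref{prop:local} this is the nodal set of the corresponding
groundstate. We say that $f$ vanishes at $x\in\Ob$ if it vanishes at the two
points above $x$. This is one linear condition on $U$.

\section{Structure of the nodal set}

In this section $f\in U\setminus\{0\}$. Regard $\Omega$ as a subset of the
sphere, and shrink the complementary disk bounded by $\Sigma_i$ to a point
$p_i$, for $i=0,\dots,k$. The result is again a sphere. In it, $\N(f)$ and the
vertices $p_0,\dots,p_k$ form a finite graph $\Gamma(f)$ whose complement is
$\Omega\setminus\N(f)$.

\begin{lemma}\label{lem:forest}
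The set $\Omega\setminus\N(f)$ is connected and $\Gamma(f)$ is a forest. Its
vertices of odd degree are the $n$ points $p_i$ for which $\Sigma_i$ is odd.
\end{lemma}

\begin{proof}
Let $D$ be a component of $\Omega\setminus\N(f)$, and let $h$ equal $f$ above
$D$ and $0$ elsewhere. Then $h$ is antisymmetric and lies in $H^1$. Testing the
equation for $f$ against $h$ gives $\tilde Q(h)=\lambda_1\|h\|^2$, so $h\in U$.
By Proposition~\ref{prop:local}, $h$ cannot vanish on a nonempty open set, so
$D$ is the only component. By the Jordan curve theorem, $\Gamma(f)$ has no
cycle.

Vertices in $\Omega$ have even degree. By Proposition~\ref{prop:local}, the
degree of $p_i$ has the parity of the number of sign changes of $f$ along a
lift of one turn round $\Sigma_i$. Start the lift at a point $y$ with
$f(y)\ne0$. It ends at $Gy$ if $\Sigma_i$ is odd and at $y$ otherwise, and
$f(Gy)=-f(y)$.
\end{proof}

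\begin{proof}[Proof of Theorem~\ref{thm:main} (i)]
As $\Gamma(f)$ has no cycle, $\N(f)$ contains no immersed circle and no line
with both ends on the same $\Sigma_i$. So the number of lines leaving
$\Sigma_i$ is the degree of $p_i$, and $\N(f)$ slits $\Ob$ by
Proposition~\ref{prop:local} and Lemma~\ref{lem:forest}. If all
$a_i\overline{a_j}$ are real, then $\sum a_if_i$ is a complex multiple of an
element of $U$.
\end{proof}

A path in $\Gamma(f)$ may pass through the point $p_0$ when $\Sigma_0$ is even.
To allow for this, put
\[
  \N^*(f)=\N(f)\ \text{ if $\Sigma_0$ is odd},\qquad
  \N^*(f)=\N(f)\cup\Sigma_0\ \text{ if $\Sigma_0$ is even}.
\]

\begin{lemma}\label{lem:star}
The function $f$ vanishes at no more than $n-1$ points of $\Sigma_1$. If it
vanishes at $n-1$ points, these lie in distinct components $K_1,\dots,K_{n-1}$
of $\N^*(f)$, and
\begin{enumerate}\setlength\itemsep{0pt}
\item each $K_j$ meets exactly one odd $\Sigma_i$ with $i\ne1$, and each such
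$\Sigma_i$ meets exactly one $K_j$;
\item the $K_j$ cover $\N(f)$, and $\Pi^{-1}(K_j)$ consists of two disjoint
copies of $K_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each zero on $\Sigma_1$ gives at least one edge at $p_1$. The branches of the
forest which begin with these edges are disjoint away from $p_1$, and each
contains a leaf. A leaf has odd degree, so only $n-1$ vertices are available.
This proves the bound.

In the case of equality there are $n-1$ branches. Each has one leaf and is
therefore a path, and no leaves remain for another tree with an edge. So the
edges of $\Gamma(f)$ form $n-1$ paths from $p_1$ to the other vertices of odd
degree, disjoint away from $p_1$. Now undo the shrinking. Each path becomes
either an arc, or an even circle $\Sigma_0$ with two arcs attached. These sets
are the $K_j$, and the covering is trivial over each of them.
\end{proof}

\section{Multiplicity and common zeros}\label{sec:mult}

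By Lemma~\ref{lem:star}, no nonzero element of $U$ vanishes at $n$ points of
$\Sigma_1$. Hence
\begin{equation}\label{eq:mn}
  m\le n .
\end{equation}

Suppose that $m=n$. For $y\in\St_1$, let $X(y)$ be the set of $n-1$ points,
equally spaced along $\Sigma_1$, which contains $\Pi y$. Some $f_y\in U$ of
norm one vanishes on $X(y)$. It is unique up to sign, since otherwise we could
impose one more zero on $\Sigma_1$. Let $C(y)$ be the component of
$\Pi^{-1}(\N^*(f_y))$ which contains $y$. By Lemma~\ref{lem:star}, it is one of
the two copies of the set $K_j$ through $\Pi y$.

\begin{lemma}\label{lem:closed}
If $m=n$ and $F\subset\Ot$ is closed, then so is
\[
  T(F)=\{y\in\St_1: C(y)\cap F\neq\emptyset\}.
\]
\end{lemma}

\begin{proof}
Let $y_j\in T(F)$ tend to $y$. After passing to a subsequence, $f_{y_j}$
converges in $U$, hence uniformly, and the compact connected sets $C(y_j)$
converge in the Hausdorff metric to a compact connected set $C$. The limit
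function has norm one and vanishes on $X(y)$, so it is $\pm f_y$. Hence
$C\subset\Pi^{-1}(\N^*(f_y))$. Since $C$ is connected and contains $y$, it lies
in $C(y)$. It also meets $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (ii)]
For $k\le2$ we have $n=2$, and the claim is \eqref{eq:mn}. For $k\ge3$ we have
$n\ge4$, and the claim is that $m\le n-1$. Suppose that $m=n$, and consider the
$n-1$ closed sets $T(\St_i)$ with $\Sigma_i$ odd and $i\ne1$. By
Lemma~\ref{lem:star}~(i), each $y\in\St_1$ lies in exactly one of them. None is
empty: the points $y'$ above a fixed $X(y)$ all have $f_{y'}=\pm f_y$, so
$\Pi C(y')$ runs through all the $K_j$. Since $\St_1$ is connected, $n-1=1$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Here $m=n=2$. Suppose that two independent groundstates vanish at $z\in\Ob$.
Then so does every $f_y$. Let $z'$ and $z''$ be the points above $z$. By
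Lemma~\ref{lem:star}~(ii), $C(y)$ contains exactly one of them and
$C(Gy)=GC(y)$ contains the other. So $T(\{z'\})$ and $T(\{z''\})$ partition the
circle $\St_1$ into two nonempty closed sets, which is impossible.

If $a_1\overline{a_2}\notin\R$, then $a_1$ and $a_2$ are independent over $\R$.
A zero of $a_1f_1+a_2f_2$ would then be a common zero of $f_1$ and $f_2$, so
there is none.
\end{proof}

\section{Additional results}\label{sec:add}

Nothing in this section is needed for Theorem~\ref{thm:main}. We first recover
the other principal result of \cite{HHOO}, by their method of cutting along the
nodal line.

\begin{corollary}
Let $k=1$, and let $A'$ be a smooth curl free vector potential with circulation
$\Phi\notin1/2+\Z$. Then the first eigenvalue of $H_{A',V}$ is strictly less
than $\lambda_1$.
\end{corollary}

\begin{proof}
Take $f\in U\setminus\{0\}$. By Lemmas~\ref{lem:forest} and~\ref{lem:star},
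$\N(f)$ is an arc from $\Sigma_1$ to $\Sigma_0$, so $A'=\nabla\phi$ on its
complement. The function $w=e^{i\phi}|f|$ lies in $H^1(\Omega)$ and has
Rayleigh quotient $\lambda_1$ for $H_{A',V}$. If the claim fails, $w$ is a
groundstate of $H_{A',V}$ and hence smooth. Across the arc $\phi$ jumps by
$\pm2\pi\Phi$, while the nonzero normal derivative of $|f|$ changes sign. This
forces $e^{2\pi i\Phi}=-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Gauge transformations change the $\Phi_i$ by arbitrary integers, so we may
assume that $\Phi_i=(-1)^i/2$. Let $S$ be the unit sphere of $U$. For $f\in S$,
let $Z(f)$ be the union of $\N(f)$ and the circles $\Sigma_i$ which meet it,
and let $c(f)$ be the number of components of $Z(f)$. These components
correspond to the trees of $\Gamma(f)$ with at least one edge. Each therefore
contains at least two odd circles, and $1\le c(f)\le n/2$. Put
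$S_c=\{f\in S:c(f)=c\}$.

Choose disjoint open neighbourhoods of the components of $Z(f)$. For $f'$ near
$f$, the set $Z(f')$ lies in their union. It meets each of them, because it
contains every odd circle. So $c(f')\ge c(f)$, and if equality holds then each
neighbourhood contains exactly one component of $Z(f')$. In particular $S_1$ is
closed.

We shall construct odd continuous maps $F_1:S\to\C$ and $F_c:S\to\R$, for
$2\le c\le n/2$, such that $F_c$ has no zero on $S_c$. Together they give an
odd map $S\to\R^{n/2+1}$ with no zero, and the Borsuk--Ulam theorem yields
$m\le n/2+1$. If $S_c$ is empty we take $F_c=0$.

\emph{The case $c\ge2$.} For each odd $\Sigma_i$ with $i\ne1$, fix a smooth
path $\alpha_i$ in $\Ot$ from $\St_1$ to $\St_i$. Given $f\in S_c$, let $K$ be
the component of $Z(f)$ containing $\Sigma_1$, and let $i$ be the least index
for which $\Sigma_i$ is odd and not in $K$. Take a smooth function $\chi$ on
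$\Ob$ equal to $1$ near $K$ and to $0$ near $Z(f)\setminus K$, and set
\[
  q(f)=\int_{\alpha_i}\operatorname{sgn}(f)\,d(\chi\circ\Pi).
\]
Only the open subarcs of $\alpha_i$ outside $\Pi^{-1}(Z(f))$ contribute, and on
each of them $f$ has constant sign. Such a subarc contributes $\pm1$ if its
projection runs between $K$ and $Z(f)\setminus K$, and $0$ otherwise. The
number of subarcs of the first kind is finite and odd. So $q(f)$ is an odd
integer independent of $\chi$, and $q(-f)=-q(f)$.

For $f'\in S_c$ near $f$, the same $i$ and $\chi$ serve, and
$\operatorname{sgn}f'=\operatorname{sgn}f$ above the support of $d\chi$. Thus
$q$ is locally constant on $S_c$. With $S_c^\pm=\{f\in S_c:\pm q(f)>0\}$, we
may take
\[
  F_c(f)=\operatorname{dist}(f,S_c^-)-\operatorname{dist}(f,S_c^+).
\]

\emph{The case $c=1$.} Let $f\in S_1$. As $Z(f)$ is connected, a closed path in
$\Omega\setminus\N(f)$ winds the same number of times round every hole. If $k$
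is odd this number is zero, since $Z(f)\supset\Sigma_0$. If $k$ is even then
$\sum\Phi_i=0$. In both cases the circulation along the path is zero. The set
$P(f)=\{f>0\}$ projects homeomorphically onto the connected set
$\Ob\setminus\N(f)$. So on $P(f)$ we can write $\zeta=e^{i\theta}$, with
$\theta$ continuous and unique up to a constant in $2\pi\Z$. Let $\mu_f$ be the
probability measure with density proportional to $(f-\frac12\max f)_+$, and put
\[
  F_1(f)=\exp\Bigl(i\int\theta\,d\mu_f\Bigr).
\]
Replacing $f$ by $-f=f\circ G$ replaces $\theta$ by $\theta\circ G+\pi$, so
$F_1$ is odd.

For continuity, choose a compact connected set $E$ with
$\{f\ge\frac13\max f\}\subset E\subset P(f)$. For $f'\in S_1$ near $f$ we have
$\operatorname{supp}\mu_{f'}\subset E\subset P(f')$, so $F_1(f')$ can be
computed with the same function $\theta|_E$, and $F_1(f')\to F_1(f)$ as
$f'\to f$. Finally, extend $F_1$ from the closed set $S_1$ to $S$ by Tietze's
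theorem and take the odd part.
\end{proof}

\begin{thebibliography}{HHOO00}

\bibitem[Ber55]{Bers}
L.~Bers, \emph{Local behavior of solutions of general linear elliptic
equations}, Commun. Pure Appl. Math. \textbf{8} (1955), 473--496.

\bibitem[Bes80]{Bes}
G.~Besson, \emph{Sur la multiplicit\'e de la premi\`ere valeur propre des
surfaces riemanniennes}, Ann. Inst. Fourier \textbf{30} (1980), 109--128.

\bibitem[BH26]{BH}
P.~B\'erard and B.~Helffer, \emph{Upper bounds on eigenvalue multiplicities for
spheres and plane domains revisited}, Mem. Eur. Math. Soc., accepted 2026,
arXiv:2202.06587.

\bibitem[BHH17]{BHH}
V.~Bonnaillie-No\"el, B.~Helffer and T.~Hoffmann-Ostenhof, \emph{Nodal domains,
spectral minimal partitions, and their relation to Aharonov--Bohm operators},
arXiv:1711.01174.

\bibitem[BR99]{BR}
J.~Berger and J.~Rubinstein, \emph{On the zero set of the wave function in
superconductivity}, Commun. Math. Phys. \textbf{202} (1999), 621--628.

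\bibitem[Che76]{Che}
S.~Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv.
\textbf{51} (1976), 43--55.

\bibitem[HHOO99]{HHOO}
B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and M.~P. Owen,
\emph{Nodal sets for groundstates of Schr\"odinger operators with zero magnetic
field in non simply connected domains}, Commun. Math. Phys. \textbf{202}
(1999), 629--649. Statements are numbered as in arXiv:math/9807064.

\bibitem[HHOO00]{HHOO2}
B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and M.~P. Owen,
\emph{Nodal sets, multiplicity and superconductivity in non simply connected
domains}, Connectivity and Superconductivity, Springer, 2000; mp\_arc 99-375.

\bibitem[Hol95]{Hol}
H.~van der Holst, \emph{A short proof of the planarity characterization of
Colin de Verdi\`ere}, J. Combin. Theory Ser. B \textbf{65} (1995), 269--272.

\bibitem[KKP14]{KKP}
M.~Karpukhin, G.~Kokarev and I.~Polterovich, \emph{Multiplicity bounds for
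Steklov eigenvalues on Riemannian surfaces}, Ann. Inst. Fourier \textbf{64}
(2014), 2481--2502.

\bibitem[Nad88]{Nad}
N.~S. Nadirashvili, \emph{Multiple eigenvalues of the Laplace operator}, Math.
USSR Sb. \textbf{61} (1988), 225--238.

\bibitem[S\'ev02]{Sev}
B.~S\'evennec, \emph{Multiplicity of the second Schr\"odinger eigenvalue on
closed surfaces}, Math. Ann. \textbf{324} (2002), 195--211.

\end{thebibliography}
\end{document}
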